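# Second-order regularity for the $p$-Laplacian at and below the critical power, in $C^{1,\gamma}$ domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montoro, Muglia and Sciunzi proved that solutions of $-\Delta_pu=f$ in a $C^3$ domain satisfy $|\nabla u|^{\alpha-1}\nabla u\in W^{1,2}(\Omega)$ for $\alpha>(p-1)/2$. We prove this in $C^{1,\gamma}$ domains with $\gamma>1/2$, which is optimal, and obtain a weak-$L^2$ estimate at $\alpha=(p-1)/2$. We then go below this power with no sign condition on $f$. For example, if $n\le3$, $p\ge3$, $f\in C^{p-2}$ and $\partial\Omega\in C^{1,1/(p-1)}$, then $u\in W^{2,q}(\Omega)$ for all $q<(p-1)/(p-2)$, and all three exponents are optimal. We also prove that $p$-harmonic functions belong to $W^{2,1}_{\rm loc}$ for $p\le4$ in every dimension.

## 1. Introduction

Let $n\ge2$ and $1<p<\infty$, and let $\Omega\subset\mathbb R^n$ be a bounded domain with outer normal $N$. Let $u\in W^{1,p}(\Omega)$ be a weak solution of
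$$-\operatorname{div}V=f,\quad V=|\nabla u|^{p-2}\nabla u,\qquad u=0\ \text{ or }\ V\cdot N=0\ \text{ on }\partial\Omega. \tag{1}$$
So that this makes sense, we always assume $f\in L^r$ for some finite $r>1$ with $r\ge np/(np-n+p)$.

For a vector $\xi$ write $\xi^\theta=|\xi|^{\theta-1}\xi$. Thus
$$V^\theta=|\nabla u|^{\alpha-1}\nabla u,\qquad \alpha=\theta(p-1),$$
and $V^{1/(p-1)}=\nabla u$. For $s=k+\sigma$ with $k\in\mathbb N_0$ and $0<\sigma\le1$, the space $C^s(\overline\Omega)$ consists of the restrictions of functions in $C^{k,\sigma}_c(\mathbb R^n)$.

### Previous results

* Cianchi and Maz'ya [CM] proved $V\in W^{1,2}(\Omega)$ for $f\in L^2$, if $\Omega$ is convex or has suitably integrable weak curvatures.
* Montoro, Muglia and Sciunzi [MMS] proved $V^\theta\in W^{1,2}(\Omega)$ for $\theta>1/2$, if $\partial\Omega\in C^3$ and $f\in W^{1,1}\cap L^r$, $r>n$. If also $p\ge3$ and $\pm f\ge\tau>0$, they obtained $u\in W^{2,q}(\Omega)$ for $q<\frac{p-1}{p-2}$.
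* Sciunzi, Spadaro and Vuono [SSV], [SV] extended these results to convex domains and to boundaries of class $W^2L^{n-1,1}$ ($W^2L\log L$ if $n=2$).
* Kim [K2] found the critical Besov and Hölder classes of sources for $1/2<\theta<1$, with boundary estimates and a higher-integrability consequence. For bounded $BV$ sources he obtained an estimate with an additional Dini weight. (We compare with [K2] as summarized in its introduction.)
* For $p$-harmonic functions, $W^{2,2}_{\rm loc}$ regularity is classical when $p<3+\frac2{n-2}$ [MW], [S]. Kim [K1] extended it to a right neighbourhood of this range. For $n=3$ it holds for all $p$, by an argument of Jin developed in [K2].

### New results

**Theorem 1.** *Let $\Omega$ be convex, or of class $C^{1,\gamma}$ with $\gamma>1/2$.*

*(a) If $f\in BV(\Omega)$, then $V^{1/2}\in W^{1,1}(\Omega)$ and*
$$\|DV^{1/2}\|_{L^{2,\infty}(\Omega)}^2\le C(n,p,\Omega)\big(\|f\|_{BV}+\|V\|_{L^1}\big).$$
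*If also $|f|\ge\tau>0$, then $DV^\theta\in L^{1/(1-\theta),\infty}(\Omega)$ for $0<\theta\le1/2$. In particular, $D^2u\in L^{\frac{p-1}{p-2},\infty}(\Omega)$ for such $f$ when $p\ge3$.*

*(b) We have $V^\theta\in W^{1,2}(\Omega)$ in each of the following cases:*

* *$1/2<\theta<1$, and $f\in BV\cap L^2$ or $f\in W^{1/\theta-1,\,2\theta}$;*
* *$\theta=1$ and $f\in L^2$;*
* *$\theta>1$ and $f\in L^r$ for some $r>n$.*

Part (b) contains the main theorem of [MMS]. The fractional source class is Kim's; what is new in (b) is the boundary class. To our knowledge, earlier global results for $p\neq2$ require convexity or two weak derivatives of the boundary. Part (a) reaches the endpoint with no additional weight.

The next theorem reduces the problem for every $\theta\in(0,1)$ to a qualitative interior property:

> $\mathbf H(\theta,q)$: every $p$-harmonic function on an open subset of $\mathbb R^n$ satisfies $V^\theta\in W^{1,q}_{\rm loc}$.

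**Theorem 2.** *Let $0<\theta<1$, $s=\frac1\theta-1$ and $1\le q<\frac1{1-\theta}$. Let $\Omega$ be of class $C^{1,\gamma}$ with $\gamma>1-\frac1q$. Then $V^\theta\in W^{1,q}(\Omega)$ if either*

*(i) $f\in C^s(\overline\Omega)$ and $\mathbf H(\theta,q)$ holds, or*

*(ii) $f\in C(\overline\Omega)$ has no zeros and $q\le2$.*

**Theorem 3.** *For all $n\ge2$ and $p>1$, property $\mathbf H\big(\theta,\frac1{2-3\theta}\big)$ holds for $\frac13\le\theta\le\frac12$. In particular, $p$-harmonic functions belong to $W^{2,1}_{\rm loc}$ for all $p\le4$, in every dimension.*

**Corollary 4.** *Let $p>2$ and let $\Omega$ be of class $C^{1,1/(p-1)}$.*

*(a) Let $f\in C^{p-2}(\overline\Omega)$, with no sign condition. Then $u\in W^{2,q}(\Omega)$ for all $1\le q<\frac{p-1}{p-2}$ in each of these cases: $n=2$; $n=3$ and $p\ge3$; $n\ge4$ and $3\le p<3+\frac2{n-2}$.*

*(b) In every dimension, if $f\in C^{p-2}(\overline\Omega)$ and $3<p\le4$, then $u\in W^{2,\frac{p-1}{2p-5}}(\Omega)$.*

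*(c) In every dimension, if $p\ge3$ and $f\in C(\overline\Omega)$ has no zeros, then $u\in W^{2,q}(\Omega)$ for all $1\le q<\frac{p-1}{p-2}$.*

Thus (a) removes the sign condition from the second theorem of [MMS], at the necessary price of more smoothness. Part (c) keeps the sign condition but requires no derivative of $f$. Section 6 shows that the thresholds for $q$, $s$ and $\gamma$ are optimal.

There are two limitations. We do not prove Corollary 4(a) for $n\ge4$ and large $p$; by Theorem 2, the only missing ingredient is $\mathbf H$. Also, our boundary classes neither contain nor are contained in $W^2L^{n-1,1}$.

## 2. Tools

Besides linear Schauder and Calderón–Zygmund theory, we use the following facts.

**(T1)** ([D], [L], in local form.) Let $u$ solve (1) in $\Omega\cap B$, where $B$ is a ball and the boundary condition holds on the $C^{1,\gamma}$ portion $\partial\Omega\cap B$, which may be empty. If $u$ and $f$ are bounded, then $\nabla u\in C^\beta(\overline\Omega\cap B')$ for $B'\Subset B$. The exponent $\beta>0$ and the norm depend only on $n$, $p$, these bounds, the balls and the $C^{1,\gamma}$ character. A $p$-harmonic function is smooth off its critical set, and for every $\alpha>0$ it satisfies
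$$\sup_{\frac32B}|\nabla u|^\alpha\le \frac C{|B|}\int_{2B}|\nabla u|^\alpha .$$

**(T2)** ([CM].) If $f$ is locally bounded, then $V\in W^{1,2}_{\rm loc}$.

**(T3)** ([S].) $\mathbf H(\theta,2)$ holds for $\theta>\frac{n-2}{2(n-1)}$.

**(T4)** ([GG].) If $s>1$ and $f\in C^s(\mathbb R^n)$ is real valued, then $|f|^{1/s}\in W^{1,1}_{\rm loc}$.

**(T5)** Let $W$ be bounded and continuous on a bounded open set, and weakly differentiable on $\{W\ne0\}$ with $\int_{\{W\ne0\}}|DW|^q<\infty$. Then $W\in W^{1,q}$. This follows by letting $\varepsilon\to0$ in $(1-\varepsilon/|W|)_+W$.

We also need some algebra. Let $V=a(|\nabla u|)\nabla u$ with $a(t)=(\varepsilon^2+t^2)^{(p-2)/2}$, $\varepsilon\ge0$. Where $\nabla u\neq0$, put
$$\nu=V/|V|,\qquad P=I-\nu\otimes\nu,\qquad M=DV=(\partial_jV_i).$$
The number $b=1+ta'(t)/a(t)$, with $t=|\nabla u|$, lies between $1$ and $p-1$. In an orthonormal frame with $e_n=\nu$ we have $M_{ij}=M_{ji}$ and $M_{ni}=bM_{in}$ for $i,j<n$. Hence
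$$\operatorname{tr}M^2\ge c|M|^2,\quad \operatorname{tr}(MPM)\ge c|PM|^2,\quad (M^2)_{nn}\ge0,\quad |M|\le C\big(|PM|+|\operatorname{tr}M|\big). \tag{2}$$
Moreover $D\nu=PM/|V|$, and $M=0$ a.e. on $\{V=0\}$.

## 3. Proof of Theorem 1

### Approximation

Choose smooth domains $\Omega_j\supset\Omega$ converging to $\Omega$. Take them convex in the convex case, and with uniformly bounded $C^{1,\gamma}$ character otherwise. Extend $f$ to a compactly supported function in the same spaces and mollify it to get $f_j$. In the Neumann case, subtract a multiple (tending to zero) of a fixed cutoff function, so that $\int_{\Omega_j}f_j=0$.

Let $u_j$ minimize
$$\int_{\Omega_j}\tfrac1p\big(j^{-2}+|\nabla v|^2\big)^{p/2}-f_jv$$
among functions with zero boundary values, respectively zero mean. By [L] and Schauder theory, $u_j\in C^\infty(\overline\Omega_j)$.

The $u_j$ are bounded in $W^{1,p}$. Comparison with an extension of $u$, together with lower semicontinuity, shows that every weak limit minimizes the limit functional and that $\|\nabla u_j\|_{L^p(\Omega)}\to\|\nabla u\|_{L^p(\Omega)}$. So $\nabla u_j\to\nabla u$ in $L^p(\Omega)$. The regularized fluxes $V_j$ are bounded in $L^{p'}(\Omega_j)$ and converge to $V$ in $L^1(\Omega)$.

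By weak lower semicontinuity, it suffices to prove estimates uniform in $j$. We drop the index.

### The basic inequality

We may assume $\gamma<1$. Put $\kappa=\operatorname{dist}(\cdot,\partial\Omega)^{\gamma-1}$, or $\kappa=1$ in the convex case. Then $\kappa\ge c>0$. Since $2\gamma-2>-1$, integration along vertical segments in boundary charts gives, for every $\delta>0$,
$$\int_\Omega\kappa^2|\phi|\le\delta\int_\Omega|\nabla\phi|+C_\delta\int_\Omega|\phi|. \tag{3}$$

**Lemma 5.** *If $Z=wV$ is Lipschitz and $w\ge0$, then*
$$\int_\Omega\operatorname{tr}(DV\,DZ)\le-\int_\Omega f\operatorname{div}Z+C\int_\Omega\big(\kappa|D(V\otimes Z)|+\kappa^2|V||Z|\big). \tag{4}$$

*Proof.* As in [CM], we start from the divergence theorem:
$$\int_\Omega\operatorname{tr}(DV\,DZ)-\operatorname{div}V\operatorname{div}Z=\int_{\partial\Omega}w\,\big((V\cdot\nabla)V-V\operatorname{div}V\big)\cdot N .$$
Let $\partial^T_k$ denote tangential derivatives, and sum over repeated indices. In the Dirichlet case $V$ is normal, and the boundary integrand equals $-w|V|^2\partial_k^TN_k$. In the Neumann case $V$ is tangent, and it equals $-wV_iV_k\partial_k^TN_i$. Both are nonpositive if $\Omega$ is convex.

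Otherwise, let $N$ also denote the Whitney extension of the normal. It is Lipschitz, and $|N|\le C$ and $|DN|\le C\kappa$ uniformly in $j$. For Lipschitz $\varphi,\psi$,
$$\int_{\partial\Omega}\varphi\,(N_l\partial_k-N_k\partial_l)\psi=\int_\Omega\partial_l\varphi\,\partial_k\psi-\partial_k\varphi\,\partial_l\psi .$$
Take $\varphi=\phi N_l$ and $\psi=N_i$, and sum over $l$. This gives
$$\Big|\int_{\partial\Omega}\phi\,\partial_k^TN_i\Big|\le C\int_\Omega\kappa|\nabla\phi|+\kappa^2|\phi|.$$
Apply this with $\phi$ equal to the entries of $V\otimes Z$. ∎

### Proof of (a)

Let $\mathcal D=\|f\|_{W^{1,1}(\mathbb R^n)}+\|V\|_{L^1}$. For a positive Lipschitz function $\rho$ on $\overline\Omega$, take
$$Z=\frac V{\max(|V|,\rho^2)},\qquad E=\{|V|<\rho^2\}.$$
Since $|Z|\le1$, integration by parts and the trace inequality give $|\int f\operatorname{div}Z|\le C\mathcal D$. By (2),
$$\operatorname{tr}(DV\,DZ)\ge c\frac{|DV|^2}{\rho^2}-C|\nabla\rho|^2\ \text{ on }E,\qquad \operatorname{tr}(DV\,DZ)\ge c\frac{|PDV|^2}{|V|}\ \text{ a.e. off }E.$$
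Also $|D(V\otimes Z)|\le C|DV|+C|V|^{1/2}|\nabla\rho|1_E$. Set $I_1=\int\kappa|DV|$ and $I_2=\int\kappa^2|V|$, which are finite. Then (4) yields
$$\int_E\frac{|DV|^2}{\rho^2}+\int_{\Omega\setminus E}\frac{|PDV|^2}{|V|}\le C\Big(\mathcal D+I_1+I_2+\int_E|\nabla\rho|^2\Big). \tag{5}$$

*Step 1: the tangential part.* Take $\rho$ constant and let it tend to $0$. Then
$$J:=\int_{\{V\ne0\}}\frac{|PDV|^2}{|V|}\le C(\mathcal D+I_1+I_2).$$
By (2) and (3),
$$I_1\le C\sqrt{JI_2}+C\int\kappa|f|\le C\sqrt{JI_2}+C\mathcal D.$$
Hence $I_1\le C(\mathcal D+I_2)$. But (3) also gives $I_2\le\delta I_1+C_\delta\mathcal D$. Therefore
$$J+I_1+I_2\le C\mathcal D. \tag{6}$$

*Step 2: the normal part.* Let $\lambda>0$. The standard Lipschitz truncation, based on the maximal function of $\nabla f$, gives a $\lambda$-Lipschitz function $f_\lambda$ with $|\{f\ne f_\lambda\}|\le C\mathcal D/\lambda$. For $\epsilon,\eta\in(0,1)$ take
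$$\rho=\epsilon\lambda^{-1/2}\max(|f_\lambda|,\eta),\qquad E'=E\cap\{f=f_\lambda,\ |f|>\eta\}.$$
Then $|\nabla\rho|^2\le\epsilon^2\lambda\,1_{\{|f_\lambda|>\eta\}}$ a.e. Since $|DV|^2\ge f^2/n$, estimates (5) and (6) give
$$\frac{\lambda|E'|}{n\epsilon^2}\le C\mathcal D+C\epsilon^2\lambda|E'|.$$
Fix $\epsilon$ small enough to absorb the last term, and let $\eta\to0$. We obtain
$$\big|\{\epsilon^2f^2>\lambda|V|\}\big|\le C\mathcal D/\lambda\qquad\text{for all }\lambda>0. \tag{7}$$

By (2), $|DV^{1/2}|^2\le C(|PDV|^2+f^2)/|V|$ on $\{V\neq0\}$. So (6), (7) and (T5) prove the estimate in (a).

Now return to the original solution, assume $|f|\ge\tau$, and put $W=V^{1/2}$. Then $V=|W|W\in W^{1,1}$, and so $\tau\le C|W||DW|$ a.e. For $\theta\le1/2$, the derivative of $\max(|W|,\eta)^{2\theta-1}W$ is bounded by
$$C|W|^{2\theta-1}|DW|\le C_\tau|DW|^{2-2\theta}\in L^{1/(1-\theta),\infty}.$$
Letting $\eta\to0$ finishes the proof of (a).

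### Proof of (b)

We work again with the approximations and put $W=V^\theta$. Constants may now depend on $f$, but not on $j$.

Let $1/2<\theta<1$. Define
$$\mathcal K(t)=\inf_{f=g_0+g_1}\big(\|g_0\|_{L^2(\mathbb R^n)}^2+t\|g_1\|_{BV(\mathbb R^n)}\big),\qquad \mathcal N=\int_0^\infty t^{2\theta-3}\mathcal K(t)\,dt.$$
If $f\in BV\cap L^2$, then $\mathcal K(t)\le C\min(1,t)$, so $\mathcal N\le C$.

If $f\in W^{1/\theta-1,2\theta}$, expand $f=\sum c_i\psi_i$ in compactly supported orthogonal $C^1$ wavelets of scales $\ell_i\le1$, normalized in $L^\infty$. Put the terms with $|c_i|\ell_i\le t$ into $g_0$. Then
$$\mathcal K(t)\le C\sum\ell_i^{n-2}\min\big(|c_i|^2\ell_i^2,\,t|c_i|\ell_i\big),\qquad \mathcal N\le C\sum|c_i|^{2\theta}\ell_i^{n-2+2\theta}.$$
By the wavelet characterization of fractional Sobolev spaces, the last sum is at most $C\|f\|^{2\theta}_{W^{1/\theta-1,2\theta}}$.

Take $Z=\min(1,t/|V|)V$ in (4). By (2), $\operatorname{tr}(DV\,DZ)\ge c|DZ|^2$. Also
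$$\Big|\int f\operatorname{div}Z\Big|\le C\|g_0\|_2\|DZ\|_2+Ct\|g_1\|_{BV}.$$
Hence
$$\int_{\{|V|<t\}}|DV|^2\le C\mathcal K(t)+C\int\min(|V|,t)\big(\kappa|DV|+\kappa^2|V|\big).$$
Multiply by $t^{2\theta-3}$ and integrate over $t>0$. The right side is finite because $V$ is smooth. In particular, we obtain
$$\|DW\|_2^2\le C\Big(1+\|W\|_{W^{1,2}}^{2-1/\theta}\Big)+C\int\kappa|W||DW|+\kappa^2|W|^2. \tag{8}$$

For $\theta\ge1$, take $Z=|V|^{2\theta-2}V$. By (2), $\operatorname{tr}(DV\,DZ)\ge c|DW|^2$. Moreover $|\operatorname{div}Z|\le C|W|^{1-1/\theta}|DW|$. The Hölder and Sobolev inequalities then give (8) again.

Finally, apply to (8) Young's inequality, (3) with $\phi=|W|^2$, and the interpolation inequality $\|W\|_2\le\delta\|DW\|_2+C_\delta\|V\|_1^\theta$. This bounds $\|W\|_{W^{1,2}}$ uniformly in $j$. ∎

## 4. Proof of Theorem 2

We decompose $\{V\neq0\}$ into cubes on which the equation is uniformly elliptic, and sum their contributions by a stopping-time argument. The use of compactness follows the tradition of Caffarelli's perturbation method.

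Assume $\gamma<1$, and extend $f$ to $\mathbb R^n$ in its class. Since $f$ is bounded, so is $u$, and $u\in C^1(\overline\Omega)$ by (T1).

For a closed dyadic cube $Q$ of side $\ell_Q$, let $B_Q$ be the concentric open ball of radius $n\ell_Q$, and let $\hat Q$ be the parent of $Q$. Then $B_Q\subset\frac34B_{\hat Q}$. For cubes meeting $\overline\Omega$ put
$$v_Q=\sup_{B_Q\cap\Omega}|V|+\ell_Q\sup_{B_Q}|f|,\qquad m_Q=\frac{v_Q^\theta}{\ell_Q},\qquad \mu(Q)=m_Q^q|Q|.$$
For a family $\mathcal F$ of cubes, write $\mu(\mathcal F)=\sum_{Q\in\mathcal F}\mu(Q)$. Since $m_Q\le2m_{\hat Q}$, the cubes $k$ generations below $Q$ have total $\mu$ at most $2^{kq}\mu(Q)$.

Call $Q$ **degenerate** if $\inf_{B_Q\cap\Omega}|V|\le v_Q/2$. The parent of a degenerate cube is degenerate.

To *normalize* on $Q$ is to map $Q$ onto $Q_0=[0,1]^n$ and multiply $u$ by a constant so that $v_{Q_0}=1$. This preserves degeneracy and ratios of values of $\mu$. By (T1), for small cubes the normalized gradients are uniformly Hölder continuous, up to $\partial\Omega$, on compact subsets of $B_{Q_0}$.

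### Nondegenerate cubes

**Lemma 6.** *Every sufficiently small nondegenerate cube satisfies $\int_{Q\cap\Omega}|DV^\theta|^q\le C\mu(Q)$.*

*Proof.* Normalize, so that $\frac12\le|V|\le1$ and $|f|\le1$. We must bound $\int_{Q_0\cap\Omega}|D^2u|^q$.

By (T2), $u$ is a strong solution of a uniformly elliptic nondivergence equation with $C^\beta$ coefficients. Subtracting an affine function, we get on interior balls
$$\Big(r^{-n}\int_{B_{r/2}}|D^2u|^q\Big)^{1/q}\le C\big(1+r^{-1}\operatorname{osc}_{B_r}\nabla u\big). \tag{9}$$

Let $x_0\in\partial\Omega$ be close to $Q_0$. Put $\xi=\nabla u(x_0)$ and
$$z=u-u(x_0)-\xi\cdot(x-x_0),\qquad e(r)=\sup_{\Omega\cap B_r(x_0)}|\nabla z|.$$
We claim that $e(r)\le Cr^\gamma$.

Let $\mathcal A(\xi)=|\xi|^{p-2}\xi$. In a ball of fixed radius $r_0$ about $x_0$ we have $-\operatorname{div}(A\nabla z)=f$, where $A=\int_0^1D\mathcal A(\xi+t\nabla z)\,dt$ is uniformly elliptic and bounded in $C^\beta$. On $\partial\Omega$, either the tangential gradient of $z$ equals $(\xi\cdot N)N-\xi$, or $A\nabla z\cdot N=-\mathcal A(\xi)\cdot N$. In both cases the datum is bounded in $C^\gamma$ and vanishes at $x_0$.

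By iteration, the claim follows if there are uniform constants $\eta\in(0,\frac14)$ and $L$ with
$$e(\eta r)\le\tfrac12\eta^\gamma e(r)+Lr^\gamma\qquad(r\le r_0).$$
Fix $\eta$ and suppose this fails along a sequence with $L\to\infty$. Then $r\to0$ and $r^\gamma/e(r)\to0$. The functions $z(x_0+ry)/(re(r))$ have gradients bounded by $1$, and their sources and boundary data tend to zero. By linear Schauder estimates they are bounded in $C^{1,\min(\beta,\gamma)}$ on $B_{1/2}$.

A subsequence converges to a solution of a homogeneous constant-coefficient Dirichlet or conormal problem in a half-ball. Its gradient vanishes at $0$, and so is at most $C_0\eta$ on $B_\eta$. This is a contradiction if $C_0\eta<\frac12\eta^\gamma$. The claim is proved.

On a Whitney ball at distance $d$ from $\partial\Omega$, the right side of (9) is now at most $Cd^{\gamma-1}$. Since $(1-\gamma)q<1$, summing over these balls proves the lemma. ∎

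### Summation over degenerate cubes

Call $Q$ **$k_0$-contracting** if, for some $1\le k\le k_0$, the degenerate cubes $k$ generations below $Q$ have total $\mu$ at most $\frac12\mu(Q)$.

**Lemma 7.** *Let $\mathcal R\subset\mathcal F$ be families of degenerate cubes of bounded size. Suppose every cube in $\mathcal F\setminus\mathcal R$ is $k_0$-contracting and has its parent in $\mathcal F$. Then $\mu(\mathcal F)\le C(k_0,q)\,\mu(\mathcal R)$.*

*Proof.* Put $k(Q)=1$ for $Q\in\mathcal R$. For $Q\in\mathcal F\setminus\mathcal R$, let $k(Q)\le k_0$ be a contracting generation. Let $\mathcal G_0=\mathcal R$, and let $\mathcal G_{i+1}$ consist of the cubes of $\mathcal F\setminus\mathcal R$ lying $k(Q)$ generations below some $Q\in\mathcal G_i$. Then
$$\mu(\mathcal G_1)\le2^q\mu(\mathcal R),\qquad \mu(\mathcal G_{i+1})\le\tfrac12\mu(\mathcal G_i)\quad(i\ge1).$$
Given $Q\in\mathcal F$, ascend to the first cube in $\mathcal R$, and then descend towards $Q$ in steps of length $k(\cdot)$. This shows that $Q$ lies fewer than $k_0$ generations below a cube of $\bigcup_i\mathcal G_i$. The lemma follows. ∎

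A **model** is a weak solution $U$ of $-\Delta_pU=g$ in an open set $O$, where either $g=a$ or $g=a\operatorname{sgn}(x\cdot e-c)$, with $a,c\in\mathbb R$ and $|e|=1$. The preceding definitions apply to a model, for cubes with $2B_Q\Subset O$.

For compact $F\subset O$, let $S_k(F)$ be the total $\mu$ of the degenerate cubes of side $2^{-k}$ that meet $F$. Call the model **good** if $S_k(F)\to0$ for every such $F$.

**Lemma 8.**

*(a) If all models are good, there are $\delta>0$ and $k_0$ such that every cube with $\ell_Q\le\delta$ and $\ell_Q\operatorname{osc}_{B_Q}f\le\delta v_Q$ is $k_0$-contracting for $u$.*

*(b) If all $p$-harmonic functions are good, there are $\delta>0$ and $k_0$ such that, for every model, every cube with $\ell_Q|a|\le\delta v_Q$ is $k_0$-contracting.*

*Proof.* (a) Suppose $Q_j$ violates the statement with $\delta=1/j$ and $k_0=j$. Then $v_{Q_j}>0$, and we normalize on $Q_j$.

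Along a subsequence, the domains converge locally in $C^1$ to a set $\Pi$, which is a half-space or $\mathbb R^n$. The sources converge uniformly on $B_{Q_0}$ to a constant $a$. By (T1), the gradients converge locally uniformly, up to the boundary, to the gradient of a solution $U$ of $-\Delta_pU=a$ in $\Pi\cap B_{Q_0}$.

If $\partial\Pi$ meets $B_{Q_0}$, then $U$ satisfies the boundary condition there. Reflect it oddly in the Dirichlet case and evenly in the Neumann case. In every case we obtain a model on a neighbourhood of $F=Q_0\cap\overline\Pi$.

Fix a large $k$ with $S_k(F)<\frac12$. Let $Q\subset Q_0$ have side $2^{-k}$ and be degenerate for infinitely many $j$. Then $Q$ meets $F$, and along these $j$,
$$\limsup v_Q^{(j)}\le v_Q^{U},\qquad \inf_{B_Q}|V_U|\le\liminf\inf_{B_Q\cap\Omega_j}|V_j|.$$
So $Q$ is degenerate for $U$, and $\limsup\mu^{(j)}(Q)\le\mu^U(Q)$. There are finitely many such cubes, and $\mu^{(j)}(Q_0)=1$. Hence $Q_j$ is $k$-contracting for large $j$, a contradiction.

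(b) The argument is the same. There is no boundary, and the limit is $p$-harmonic. ∎

**Lemma 9.** *If $\mathbf H(\theta,q)$ holds and $(1-\theta)q<1$, then all models are good.*

*Proof.* Let $V$ be the flux of the model and $W=V^\theta$.

*Case $a=0$.* We claim that every degenerate cube satisfies
$$\mu(Q)\le C\int_{2B_Q}|DW|^q. \tag{10}$$
We may scale so that $\ell_Q=1$ and $|W|$ has mean $1$ on $2B_Q$. By (T1), $W$ is uniformly bounded and uniformly Hölder continuous on $B_Q$, so $\mu(Q)\le C$. If the integral in (10) were small, Poincaré's inequality would make $W$ uniformly close on $B_Q$ to a constant unit vector. This contradicts degeneracy, and (10) follows.

On a degenerate cube, $\sup_{B_Q}|V|\le2\operatorname{osc}_{B_Q}|V|$. So the balls $2B_Q$ that occur in $S_k(F)$ lie in $F'\cap\{|W|\le\varepsilon_k\}$, where $F'\subset O$ is a fixed compact set and $\varepsilon_k\to0$. These balls have bounded overlap, and $DW=0$ a.e. on $\{W=0\}$. Thus (10) and $\mathbf H(\theta,q)$ give $S_k(F)\to0$.

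*Case $a\ne0$.* Let $0\le\zeta\le1$ be a cutoff function and let $Z=\zeta V/\max(|V|,t)$. By (T2), and since $g\in BV_{\rm loc}$ and $|Z|\le1$,
$$\int\operatorname{tr}(DV\,DZ)=-\int g\operatorname{div}Z\le C.$$
By (2), the integrand on the left is at least $c\,\zeta t^{-1}|DV|^21_{\{|V|<t\}}-|DV||\nabla\zeta|$. Since $|DV|^2\ge a^2/n$ a.e., it follows that
$$|F'\cap\{|V|<t\}|\le C_{F'}\,t\qquad\text{for every compact }F'\subset O. \tag{11}$$

Let $\mathcal F$ consist of the degenerate cubes that meet $F$ and have side at most a small dyadic number $\ell_0$. Let $\mathcal R\subset\mathcal F$ consist of those of side $\ell_0$ and those with $v_Q<|a|\ell_Q/\delta$, where $\delta$ comes from Lemma 8(b).

By (11), the latter cubes of side $\ell$ have total volume at most $C\ell$. Their total $\mu$ is therefore at most $C\ell^{1-(1-\theta)q}$, which is summable over dyadic $\ell\le\ell_0$. Lemma 7 gives $\mu(\mathcal F)<\infty$, so $S_k(F)\to0$. ∎

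### Proof of (i)

Take $\delta$ and $k_0$ from Lemma 8(a), and fix a small dyadic $\ell_0\le\delta$. Let $\Lambda\ge1$ be chosen below. Let $\mathcal F$ be the family of degenerate cubes with $\ell_Q\le\ell_0$ and $m_Q>\Lambda$. We show that $\mu(\mathcal F)<\infty$.

Only finitely many cubes have side $\ell_0$. By Lemma 7, it therefore suffices to bound $\mu$ on the two families
$$\mathcal R_1=\{Q\in\mathcal F:\ \ell_Q<\ell_0,\ m_{\hat Q}\le\Lambda\},\qquad \mathcal R_2=\{Q\in\mathcal F:\ \ell_Q\operatorname{osc}_{B_Q}f>\delta v_Q\}.$$
Recall that $1/\theta=1+s$.

*The family $\mathcal R_1$.* Here $v_Q\approx v_{\hat Q}\approx\ell_Q^{1+s}$. Rescale $\hat Q$ to unit size. Then $V/\ell_Q^{1+s}$ and $f/\ell_Q^s$ are uniformly bounded and uniformly Hölder continuous on $\frac78B_{\hat Q}$. For $V$ this is (T1). For $f$ it follows by interpolating between the supremum and the $C^s$ seminorm.

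One of these two functions has modulus at least $c$ somewhere in $B_Q$. So there is a set $E_Q\subset B_{\hat Q}$ with $|E_Q|\ge c|Q|$ on which
$$|V|\approx\ell_Q^{1+s}\qquad\text{or}\qquad|f|\approx\ell_Q^{s}.$$
A given point satisfies one of these relations for only boundedly many dyadic scales. Hence the sets $E_Q$ have bounded overlap. Since $m_Q\le2\Lambda$, we get $\mu(\mathcal R_1)\le C\sum|E_Q|<\infty$.

*The family $\mathcal R_2$.* If $s\le1$, then $\operatorname{osc}_{B_Q}f\le C\ell_Q^s$. So every $Q\in\mathcal R_2$ has $m_Q\le(C/\delta)^\theta$. We choose $\Lambda$ larger than this, and $\mathcal R_2$ is empty.

If $s>1$, take $\Lambda=1$ and put $a_Q=\sup_{B_Q}|f|$. For $Q\in\mathcal R_2$,
$$\ell_Q^{1+s}<v_Q<2\ell_Qa_Q/\delta,\qquad \operatorname{osc}_{B_Q}f>\delta a_Q.$$
Let $h$ be $f/a_Q$ with $Q$ rescaled to unit size. Then $h$ is uniformly bounded in $C^s(B_{Q_0})$ and has oscillation greater than $\delta$.

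Take a segment along which $h$ changes by more than $\delta$. It contains a point where $|h|\ge\delta/4$ and $|\nabla h|\ge\delta/(4n)$. Since $s>1$, comparable bounds hold on a ball of fixed radius. So there is $E_Q\subset B_Q$ with $|E_Q|\ge c|Q|$ on which
$$|f|\approx a_Q,\qquad|\nabla f|\approx a_Q/\ell_Q.$$
These sets have bounded overlap, because $|f|/|\nabla f|\approx\ell_Q$ on $E_Q$. Moreover, on $E_Q$,
$$m_Q\le C\big(a_Q^{1/s}/\ell_Q\big)^{1-\theta}\le C\big|\nabla|f|^{1/s}\big|^{1-\theta}.$$
Since $(1-\theta)q<1$, (T4) gives $\mu(\mathcal R_2)<\infty$.

*Conclusion.* Every point of $\Omega\cap\{V\ne0\}$ lies in a maximal nondegenerate cube $T$ of side at most $\ell_0$. These cubes have disjoint interiors. If $\ell_T<\ell_0$, then $\hat T$ is degenerate, so either $\hat T\in\mathcal F$ or $m_T\le2\Lambda$. Hence $\sum_T\mu(T)<\infty$. Lemma 6 and (T5) give $V^\theta\in W^{1,q}(\Omega)$. ∎

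### Proof of (ii)

Put $\theta'=1-(1-\theta)q/2\in(\frac12,1)$. Define $\mu'$ as $\mu$, with $(\theta',2)$ in place of $(\theta,q)$. By (T3), Lemmas 8 and 9 apply to $\mu'$.

We have $v_Q/\ell_Q\ge\min_{\overline\Omega}|f|>0$, and $f$ is uniformly continuous. So all small cubes are $k_0$-contracting for $\mu'$. By Lemma 7, the small degenerate cubes have finite total $\mu'$. Since $q\le2$,
$$\mu(Q)=|Q|\,v_Q^{-(1-\theta)q}(v_Q/\ell_Q)^q\le C|Q|\,v_Q^{-(1-\theta)q}(v_Q/\ell_Q)^2=C\mu'(Q).$$
We conclude as in (i). ∎

## 5. $p$-harmonic functions

Property $\mathbf H(\theta,q)$ persists when $\theta$ increases or $q$ decreases.

### Proof of Theorem 3

We use the Alexandrov–Bakelman–Pucci contact argument from above and from below, and integrate over all openings of the test function.

Let $U$ be $p$-harmonic near $\overline B_2$. Put $\alpha=(p-1)/3$ and $W=V^{1/3}=(\nabla U)^\alpha$. Off the critical set, define
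$$S=\big[|\nabla U|^{\alpha-1}(I+(\alpha-1)\nu\otimes\nu)\big]^{1/2},\qquad A=S\,D^2U\,S.$$
Then $DW=S^2D^2U$ is similar to the symmetric matrix $A$, and $|DW|\approx|A|$. On the critical set put $A=0$. The equation $\Delta U=-(p-2)U_{\nu\nu}$ becomes
$$\operatorname{tr}A=-2\,A\nu\cdot\nu. \tag{12}$$
Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $A$, and define
$$J_\pm(t)=\prod_i(1\pm t\lambda_i)_+,\qquad \Psi(t)=J_+(t)+J_-(t)-2.$$

**Step 1: a pointwise inequality.** We claim that $0\le J_\pm\le e^3$ and
$$\int_\tau^\infty\Psi(t)\frac{dt}{t^2}\le-c\,a_\tau\quad\text{for all }\tau>0,\qquad a_\tau:=\min(|A|,1/\tau). \tag{13}$$

By the symmetry $A\mapsto-A$, we may assume $\operatorname{tr}A\ge0$ and $A\neq0$. Put $\lambda=-\lambda_1$. By (12), $0\le\operatorname{tr}A\le2\lambda$. Hence $\lambda\approx|A|$, and $\sum_{i\ge2}\lambda_i=\sigma\lambda$ for some $\sigma\in[1,3]$. Since $(1+x)_+\le e^x$,
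$$J_+(t)\le(1-t\lambda)_+e^{\sigma t\lambda},\qquad J_-(t)\le(1+t\lambda)e^{-\sigma t\lambda}.$$
This proves the bound on $J_\pm$. It also gives $\Psi(t)\le\psi_\sigma(t\lambda)$, where
$$\psi_\sigma(t)=(1-t)_+e^{\sigma t}+(1+t)e^{-\sigma t}-2.$$

Now $\psi_\sigma$ is convex in $\sigma$. So it suffices to prove
$$\int_\tau^\infty\psi_\sigma(t)\frac{dt}{t^2}\le-c\min(1,1/\tau)\qquad\text{for }\sigma=1\text{ and }\sigma=3.$$
For $t\ge1$ we have $\psi_\sigma\le2e^{-\sigma}-2<0$. For $t\le1$,
$$\psi_\sigma(t)=\sum_{k\ge1}\frac{2\sigma^{2k-1}(\sigma-2k)}{(2k)!}\,t^{2k}.$$
If $\sigma=1$, all coefficients are negative and we are done. If $\sigma=3$, then
$$\psi_3(t)/t^2=3-\tfrac94t^2-\tfrac{81}{40}t^4-\cdots,$$
and all further coefficients are negative. So $\psi_3$ changes sign exactly once, from positive to negative. Moreover,
$$\int_0^\infty\psi_3(t)\frac{dt}{t^2}\le3-\frac34-\frac{81}{200}+2e^{-3}-2<-\frac1{20}.$$
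Thus every tail integral is negative. It is continuous in $\tau\ge0$, and at most $-1/\tau$ for $\tau\ge1$. This proves (13).

**Step 2: contact points.** Let $\Phi(z)=|z|^{1+1/\alpha}/(1+1/\alpha)$. There is $t_0>0$ such that, for $y\in B_1$ and $0<t\le t_0$, the function
$$x\mapsto U(x)+t\,\Phi\big((x-y)/t\big)$$
attains its minimum over $\overline B_2$ at an interior point $x$. The first-order condition there reads $y=x+tW(x)$.

If $\nabla U(x)=0$, then $x=y$. Otherwise $D^2\Phi((x-y)/t)=S^{-2}$, and the second-order condition gives $I+tA\ge0$. In that case $\det(I+tDW)=J_+(t)$.

Let $\zeta=\eta^2$ with $0\le\eta\in C_c^\infty(B_1)$. The map $x\mapsto x+tW(x)$ is smooth off the critical set. On the critical set it is the identity, and $J_+=1$ there. The area formula, applied to $U$ and to $-U$, gives
$$\int\zeta\le\int_{B_2}\zeta(x\pm tW)\,J_\pm(t)\,dx.$$
Add the two inequalities and use $\zeta(x\pm tW)=\zeta\pm tW\cdot\nabla\zeta+O(t^2)$. This yields
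$$-\int\zeta\,\Psi(t)\le Ct\int\eta\,|J_+(t)-J_-(t)|+Ct^2. \tag{14}$$

**Step 3: integration in $t$.** For $t\ge\tau$,
$$|J_+(t)-J_-(t)|\le C\min(1,t|A|)\le C(ta_\tau)^{1/2}.$$
Divide (14) by $t^2$ and integrate over $(\tau,t_0)$. Using (13), and $\Psi\ge-2$ for $t>t_0$, we obtain
$$c\int\eta^2a_\tau\le C+C\int\eta\,a_\tau^{1/2}.$$
Hence $\int\eta^2a_\tau\le C$, independently of $\tau$. Letting $\tau\to0$ and using (T5) proves $\mathbf H(\frac13,1)$.

So $|V|^{-2/3}|DV|$ is locally integrable. By (T3), so is $|V|^{-1}|DV|^2$. For $q=1/(2-3\theta)\in[1,2]$,
$$|DV^\theta|^q\le C\big(|V|^{-2/3}|DV|\big)^{2-q}\big(|V|^{-1}|DV|^2\big)^{q-1}.$$
Hölder's inequality and (T5) complete the proof. ∎

### Dimensions two and three

The next result is not new. It is due to Jin and Kim (see [K2]), and the use of Gauss–Bonnet on level sets is in the spirit of Stern [St]. Since the sources are unrefereed, we include a proof.

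**Proposition 10.** *If $n=3$ and $p>2$, then $\mathbf H\big(\frac1{2(p-1)},2\big)$ holds.*

*Proof.* By approximation, it suffices to prove
$$\int_{B_1\cap\{G>0\}}\frac{|D^2U|^2}G\le C\int_{B_2}G,\qquad G=|\nabla U|, \tag{15}$$
for smooth solutions of the regularized homogeneous equation in $B_2$, with $C$ independent of $\varepsilon$.

Let $h$ be the second fundamental form of the level surface, and put $H=\operatorname{tr}h$ and $K=\det h$. In the frame of Section 2,
$$D^2U=G\begin{pmatrix}h&g\\g^T&-H/b\end{pmatrix}.$$
Let $X=(\Delta U\,\nabla U-D^2U\,\nabla U)/\max(G,\delta)$. On $\{G>\delta\}$, direct computation gives $\operatorname{div}X=-G\mathcal E$, where
$$\mathcal E=H^2/b+|g|^2-2K=|h|^2+|g|^2-(1-1/b)H^2.$$

For fixed $\varepsilon$, we have $b\to1$ as $G\to0$. So for small $\delta$, on $\{G<\delta\}$,
$$\operatorname{div}X=\frac{(\Delta U)^2-|D^2U|^2}{\delta}\le0,$$
and $G\mathcal E\ge c|D^2U|^2/G$ on $\{0<G<\delta\}$. Apply the divergence theorem on $B_r$, $1<r<2$, and let $\delta\to0$. It follows that $|D^2U|^2/G$ is integrable and
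$$\int_{B_r}G\mathcal E\le C\,\Theta(r),\qquad\Theta(r)=\int_{\partial B_r}\big(|D^2U|+G\big). \tag{16}$$

For almost every $t$, the set $\Sigma=\{U=t\}\cap\overline B_r$ is a smooth surface with boundary. By the maximum principle it has no closed components. So its Euler characteristic is at most the number of its boundary curves. The theorems of Gauss–Bonnet and Fenchel then give $\int_\Sigma K\le2\int_{\partial\Sigma}k$, where $k$ is the curvature of $\partial\Sigma$ in $\mathbb R^3$.

We have $k\le C(|D^2U|+G)/|\nabla_{\partial B_r}U|$. The coarea formula, in $B_r$ and on $\partial B_r$, therefore gives $\int_{B_r}GK\le C\Theta(r)$. Together with (16), this bounds first $\int G(H^2+|g|^2)$ and then $\int G|h|^2$. Thus
$$\int_{B_r}\frac{|D^2U|^2}G\le C\,\Theta(r).$$
Multiply by $2-r$, integrate over $(1,2)$, and apply the Cauchy–Schwarz inequality. This gives (15). ∎

**Lemma 11.** *Let $p>2$, and suppose that $p$-harmonic functions in dimension $n$ belong to $C^{1,1/(p-1)}_{\rm loc}$. Then $\mathbf H(\theta,q)$ holds for $2\le q<\frac1{1-\theta}$.*

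*Proof.* The equation is nondegenerate on the ball of radius $c|V(x)|$ about $x$. Schauder estimates on this ball give $|DV(x)|\le C$. Hence, locally, $|DV^\theta|^q\le C|V|^{-1}|DV|^2$. Now use (T3) and (T5). ∎

The hypothesis of Lemma 11 holds for $n=2$ by [IM]. The preprints [LL] and [MWZ] establish it in higher dimensions for $p$ near $2$ and for large $p$. For those $p$, they make Theorem 2(i) applicable to every $\theta\ge1/2$. We do not use them below.

### Proof of Corollary 4

Take $\theta=\gamma=1/(p-1)$ in Theorem 2. Then $s=p-2$, and $\gamma>1-1/q$ for every $q<\frac{p-1}{p-2}$.

For (a), property $\mathbf H$ follows from (T3) and Lemma 11 if $n=2$, from Proposition 10 if $n=3$, and from (T3) if $n\ge4$. For (b), use Theorem 3. Part (c) is Theorem 2(ii). ∎

## 6. Optimality

**The integrability exponent.** Let $\Omega$ be an annulus and $f=1$, with Dirichlet data. The radial flux has a simple zero on an interior sphere $|x|=r_0$. Near this sphere, $|DV^\theta|\approx\big||x|-r_0\big|^{\theta-1}$. So $DV^\theta\notin L^{1/(1-\theta),k}$ for every $k<\infty$. Hence neither the range of $q$ in Theorem 2 nor the weak spaces in Theorem 1(a) can be improved in the Lorentz scale.

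**The smoothness of the source.** Let $\Omega=B_1$ and $0\ne\chi\in C_c^\infty(1,2)$. Put
$$h(r)=\sum_{k\ge3}2^{(k-k^2)/\theta}\,\chi\big(2^k(r-\tfrac12)\big)\sin\big(2^{k^2}r\big).$$
Then $h\in C^\sigma$ for every $\sigma<1/\theta$. The field $V=h(|x|)x/|x|$ is the flux of a radial function satisfying both boundary conditions, and $f=-\operatorname{div}V\in C^\sigma$ for every $\sigma<s$.

For large $k$, the $k$-th term contributes at least $c>0$ to the variation of $|h|^\theta$. Hence $V^\theta\notin W^{1,1}$. In particular, the exponent $p-2$ in Corollary 4 cannot be lowered, even for $W^{2,1}$ regularity.

**The smoothness of the boundary.** Let $q>1$ and $\gamma=1-1/q$. Define
$$g'(t)=\sum_{k\ge1}2^{-k\gamma}\cos(2^kt),\qquad\Omega=\{r\omega:\ |\omega|=1,\ 0\le r<e^{g(\omega_1)}\}.$$
This domain is of class $C^{1,\gamma}$. Take $f=1$ with Dirichlet data. Then $u\in C^1(\overline\Omega)$ and $\int_{\partial\Omega}V\cdot N=-|\Omega|$. So $V\ne0$ on an open piece of $\partial\Omega$, and $N=\pm V/|V|$ there.

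Suppose $V^\theta\in W^{1,q}(\Omega)$ for some $\theta>0$. The trace theorem gives $N\in W^{\gamma,q}$ on a smaller piece. Since
$$g'(\omega_1)(e_1-\omega_1\omega)=\omega-\frac N{N\cdot\omega},$$
it follows that $g'\in W^{\gamma,q}(I)$ for some interval $I$.

For $\chi\in C_c^\infty(I)$, the Fourier transform of $\chi g'$ would then be $o(|\xi|^{-\gamma})$. But at $\xi=2^k$ it equals $2^{-k\gamma}\big(\frac12\int\chi+o(1)\big)$, a contradiction when $\int\chi\neq0$. So Theorem 1(b) fails for $\gamma=1/2$, and Theorem 2 fails for $\gamma=1-1/q$.
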